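\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\Fo}{\mathcal F}
\newcommand{\q}{\mathbf q}
\newcommand{\Enter}{\textsf{enter}}
\newcommand{\Build}{\textsf{build}}
\newcommand{\Flat}{\textsf{flatten}}
\newcommand{\Live}{\mathrm{Live}}
\newcommand{\Good}{\mathrm{Good}}
\newcommand{\disp}{\mathrm{disp}}
\newcommand{\Cat}{\mathrm{Cat}}

\title{Compressed Profiles and Hashed Labels for B\"uchi Determinization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The smallest known deterministic Rabin automata for an $n$-state B\"uchi automaton are built from
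Schewe's history trees. They have $o((2.66n)^n)$ states when acceptance is defined on states, and
$o((1.65n)^n)$ states when it is defined on transitions. Both need exponentially many Rabin pairs.

We give a construction with acceptance on states that has $O((2.15n)^n)$ states and $O(n)$ pairs.
With acceptance on transitions we obtain $o((1.65n)^n)$ states and $O(n)$ pairs. We then prove two
lower bounds that hold for arbitrary Muller conditions. The first shows that no such condition
improves on the number of history trees. The second shows that acceptance on states requires
$\Omega((1.86n)^n)$ states, so the bound $(1.65n)^n$ cannot be attained in the classical model.
\end{abstract}

\section{Introduction}

Algorithms for synthesis and for probabilistic verification often begin by turning a
nondeterministic B\"uchi automaton into a deterministic automaton. When the target is a Rabin
automaton, the cost of the later steps depends on two parameters: its number of states and its
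number of pairs.

McNaughton showed that determinization is possible \cite{McN66}, and Safra showed that $n^{O(n)}$
states and $O(n)$ pairs suffice for an input with $n$ states \cite{Saf88}. Muller and Schupp found a
second approach \cite{MS95}, later developed by K\"ahler and Wilke \cite{KW08}. Fogarty, Kupferman,
Vardi, and Wilke derived a construction from the \emph{profiles} of runs, which record their visits
to accepting states \cite{FKVW13}. Their main theorem gives a Rabin automaton with $n^{O(n)}$ states
and $2n+1$ pairs, with acceptance on states.

Sharper bounds come from Safra's line of work. Piterman's parity construction \cite{Pit07} has
$O(n)$ pairs and, by the analyses in \cite{Sch09,LW09}, $O(n!^2)$ states. Schewe removed the node
names from Safra's trees \cite{Sch09}. His \emph{history trees} give $o((1.65n)^n)$ states with
acceptance on transitions and $o((2.66n)^n)$ states with acceptance on states, at the price of
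$2^{n-1}$ pairs. Tian and Duan asked whether this exponential index is needed, and lowered it to
$2^{\lceil (n-1)/2\rceil}$ \cite{TD14}.\footnote{They also announce a parity construction with
$n^{3n/2+o(n)}$ states. Our bounds are smaller than this too. For lower bounds on parity automata,
see \cite{SV14}.} On the side of lower bounds, Yan obtained $\Omega((0.76n)^n)$ for the common
acceptance conditions on states, including Muller's \cite{Yan08}. Colcombet and Zdanowski proved
that history trees are optimal among Rabin automata with acceptance on transitions \cite{CZ09}. For
acceptance on states the base of the exponent was only known to lie between $1.64$ and $2.66$, and
the recent survey \cite{Cas25} notes that no tight bound is known.

In this paper we improve both parameters at once. Our main result,
Theorem~\ref{thm:main}, is a Rabin automaton with acceptance on states, as in \cite{FKVW13}, that
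has $O((2.15n)^n)$ states and $O(n)$ pairs. For acceptance on transitions, let $H(n)$ be the number
of history trees. Theorem~\ref{thm:trans} shows that any number $K>n$ of pairs can be achieved with
$H(n)(1-n/K)^{-n}$ states. In particular, $o((1.65n)^n)$ states are compatible with $O(n)$ pairs,
and the linear order is optimal.

We then ask how much further one can go. Theorem~\ref{thm:muller} extends the lower bound of
Colcombet and Zdanowski from Rabin conditions to all Muller conditions on transitions.
Theorem~\ref{thm:statelower} shows that acceptance on states needs $\Omega((1.86n)^n)$ states. It is
thus exponentially more expensive than acceptance on transitions. The optimal base for acceptance on
states lies between $1.86$ and $2.15$; we do not determine it.

The upper bounds rest on two ideas. First, wherever the tree is disturbed we flatten it, so that a
state has to record events only at its fringe, and we charge each event to a lost leaf. Second, we
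assign Rabin pairs to nodes by hashing. A node usually receives its first choice, so the assignment
carries little information. The underlying trees are Schewe's, written in the binary style of
\cite{MS95,KW08,DKMV23}. That a determinization construction has some freedom in merging nodes was
observed by L\"oding and Pirogov \cite{LP19}. The hashing scheme is classical uniform probing
\cite{Knu98}, and the lower bounds use Yan's full automata \cite{Yan08}.

\section{Preliminaries}

We fix notation for automata and trees, and recall the bounds with which we compare.

\subsection{Automata}

A nondeterministic B\"uchi word automaton (NBW) is a tuple
$\A=\langle\Sigma,Q,Q^{in},\rho,F\rangle$ with $\rho\colon Q\times\Sigma\to2^Q$. It accepts an
infinite word if some run on it starts in $Q^{in}$ and visits $F$ infinitely often. We write
$n=|Q|$, and put $f(q)=1$ for $q\in F$ and $f(q)=0$ otherwise.

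Deterministic automata are complete. A deterministic Rabin automaton (DRW) has pairs
$\langle G_c,B_c\rangle$ of sets of states. It accepts if, for some $c$, its run meets $G_c$
infinitely often and $B_c$ finitely often. In a deterministic Muller automaton (DMW), acceptance is
an arbitrary function of the set of states visited infinitely often. We write tDRW and tDMW for the
variants that use transitions in place of states. Rabin, Streett, parity, and Emerson--Lei
conditions are all special Muller conditions, and every DMW can be read as a tDMW.

\subsection{History Trees}

A word \emph{extends} $v$ if it has $v$ as a prefix, possibly with equality. A \emph{tree} over $Q$
is a map $\tau\colon S\to1\{0,1\}^*$, with $S\subseteq Q$, whose image is the set of leaves of a
full binary tree with root $1$. Thus the \emph{nodes} are the nonempty prefixes of the leaves, and
an inner node $v$ has both children $v0$ and $v1$. The empty map is also a tree. A leaf $v$
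\emph{holds} the states in $\tau^{-1}(v)$, and $\tau[v]$ is the set of states $q$ such that
$\tau(q)$ extends $v$. The set of nodes is the \emph{shape} of $\tau$. There are $\Cat(k-1)$ shapes
with $k$ leaves, where $\Cat$ denotes the Catalan numbers.

A \emph{head} is a node that ends in $1$. Its \emph{own leaf} is the unique leaf in $u0^*$, where
$u$ is the head. This is a bijection between heads and leaves, so a tree has at most $n$ heads, each
of length at most $n$. A head is \emph{ripe} if its own leaf holds only states of $F$. Taking the
heads as nodes, with label $\tau[u]$ and children $u1,u01,u001,\dots$, gives the history trees of
\cite{Sch09}. Let $H(n)$ be the number of trees over $Q$, including the empty one.

The ways to fill $k$ leaves with disjoint nonempty sets of states have exponential generating
function $e^z(e^z-1)^k$. For every $z>0$, their number is therefore at most
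\begin{equation}\label{eq:fill}
 n!\,z^{-n}e^z(e^z-1)^k .
\end{equation}
Taking $z=\ln(5/4)$ and using $\sum_k\Cat(k-1)4^{-k}=1/2$ gives $H(n)=O((1.6487n)^n)$. The following
known results are quoted for comparison only.

\begin{theorem}[\cite{Sch09,CZ09}]
Every $n$-state NBW has an equivalent tDRW with at most $H(n)$ states and an equivalent DRW with
$o((2.66n)^n)$ states, each with $2^{n-1}$ pairs. Some $n$-state NBW requires
$\Omega((1.64n)^n)$ states in every equivalent tDRW.
\end{theorem}

\section{From Profiles to Marked Trees}\label{sec:trees}

In this section we define a successor operation on trees and show that it detects acceptance. We
then store the outcome of each step in the tree itself, and count the resulting objects. An NBW $\A$
is fixed throughout.

\subsection{Compressing Profiles}

We think of $\tau(q)$ as a compressed profile of $q$. Let $\tau$ have domain $S$, let
$\sigma\in\Sigma$, and put $S'=\rho(S,\sigma)$. The set $E=\{\tau(q)f(q)\mid q\in S\}$ is
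prefix-free. For $q'\in S'$, let
\[
 \eta(q')=\max\{\tau(q)f(q)\mid q\in S,\ q'\in\rho(q,\sigma)\}
\]
in the lexicographic order with $0<1$. The following facts are immediate from the definition of
$E$.
\begin{itemize}
\item[(E1)] If a word of $E$ properly extends a nonempty word $v$, then $v$ is a node of $\tau$.
\item[(E2)] If $v$ is a node of $\tau$, then $\tau(q)f(q)$ extends $v$ iff $\tau(q)$ does.
\item[(E3)] If $u$ is a head of $\tau$, then $E$ meets $u0^*$ iff $u$ is not ripe.
\end{itemize}
For a word $v$, define
\[
 A(v)=\{q'\in S'\mid\eta(q')\text{ extends }v\},\quad
 Z(v)=\{q'\in S'\mid\eta(q')\in v0^*\},\quad
 M(v)=A(v)\setminus Z(v).
\]

\begin{definition}\label{def:succ}
The \emph{$\sigma$-successor} $\tau'$ of $\tau$ is empty if $S'=\emptyset$. Otherwise it is produced
by the call $\Enter(1)$, where:
\begin{itemize}
\item $\Enter(u)$ declares $u$ \emph{live}. If $Z(u)=\emptyset$, it declares $u$ \emph{green} and
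makes it a leaf holding $A(u)$. Otherwise it calls $\Build(u)$.
\item $\Build(v)$ calls $\Flat(v)$ if $A(v1)=\emptyset$. Otherwise it calls $\Enter(v1)$. It then
calls $\Flat(v0)$ if $v1$ is green and was not ripe in $\tau$, and $\Build(v0)$ if not.
\item $\Flat(v)$ makes $v$ a leaf holding $Z(v)$ if $M(v)=\emptyset$. Otherwise it creates a leaf
$v0$ holding $Z(v)$ and a leaf $v1$ holding $M(v)$, and declares $v1$ \emph{red}.
\end{itemize}
\end{definition}

\begin{example}
Let $p,q,r\notin F$. Suppose that $\tau$ maps them to $100,101,11$, and that $\sigma$ sends $p$ to
$p$, sends $q$ to both $q$ and $r$, and kills $r$. Then $A(11)=\emptyset$, so the root is flattened.
The successor has leaves $10$ and $11$, holding $\{p\}$ and $\{q,r\}$, and $11$ is red. If instead
$\tau$ maps $p,q,r$ to $10,111,110$, the same letter gives the same successor, but now $11$ is
green. In both cases the event has used up one leaf.
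\end{example}

Lemma~\ref{lem:succ} collects the basic properties of a step.

\begin{lemma}\label{lem:succ}
The successor $\tau'$ is a tree with domain $S'$, and each of its heads is either live or red. For a
live head $u$, the following hold.
\begin{enumerate}
\item $\tau'[u]=A(u)$.
\item If $u$ is not green, then its own leaf in $\tau'$ holds $Z(u)$.
\item If $u$ is ripe in $\tau$, then $u$ is green.
\end{enumerate}
\end{lemma}
\begin{proof}
If $A(v1)\neq\emptyset$, then $v\notin E$, so $A(v)$ is the disjoint union of $A(v0)$ and $A(v1)$,
and $Z(v0)=Z(v)$. Hence $\Enter(u)$ is called only when $A(u)\neq\emptyset$, and $\Build(v)$ and
$\Flat(v)$ only when $Z(v)\neq\emptyset$. The recursion ends because $E$ is finite. By induction,
each call on $v$ produces a full binary tree at $v$ whose leaves hold a partition of $A(v)$. For
$\Build$ and $\Flat$, the leaf in $v0^*$ holds $Z(v)$. Each head is created either by $\Enter$, and
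is live, or by $\Flat$, and is red. Part 3 follows from (E3).
\end{proof}

Let $\tau_0$ map every initial state to $1$. For $w=\sigma_0\sigma_1\cdots$, let $\tau_{i+1}$ be the
$\sigma_i$-successor of $\tau_i$. We call this \emph{step $i$}, and write $\eta_i$ for its map
$\eta$. The domain of $\tau_i$ is the set of states reachable on $\sigma_0\cdots\sigma_{i-1}$. The
next theorem shows that flattening does not lose accepting runs.

\begin{theorem}\label{thm:correct}
$\A$ accepts $w$ iff some head is live in almost all steps and green in infinitely many.
\end{theorem}
\begin{proof}
Suppose that $u$ is such a head. For large $i$, it is a node of $\tau_i$. By
Lemma~\ref{lem:succ}(1) and (E2), each $q'\in\tau_{i+1}[u]$ then has a predecessor $q\in\tau_i[u]$
with $\eta_i(q')=\tau_i(q)f(q)$. K\"onig's lemma gives a run $q_0,q_1,\dots$ such that, for large
$i$, we have $q_i\in\tau_i[u]$ and $\eta_i(q_{i+1})=\tau_i(q_i)f(q_i)$. Assume that this run
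eventually avoids $F$. After a late step in which $u$ is green, the run is in the own leaf of $u$.
Whenever $q_i\notin F$ is in that leaf, $q_{i+1}\in Z(u)$. So $u$ is not green in step $i$, and
$q_{i+1}$ is again in its own leaf by Lemma~\ref{lem:succ}(2). Thus $u$ is never green again, a
contradiction.

Conversely, let $q_0,q_1,\dots$ be an accepting run, and put $t_i=\tau_i(q_i)$ and
$e_i=\eta_i(q_{i+1})$. Say that a head \emph{captures} the run if, for almost all $i$, it is live in
step $i$ and $e_i$ extends it. The root captures the run. Let $u$ be a longest head that does. If
$u$ is green infinitely often, we are done. Otherwise, for all large $i$, step $i$ calls
$\Build(u)$, and both $t_i$ and $e_i$ extend $u$.

For a word $x$ that extends $u$, let $r(x)$ be the number $r$ such that $x$ extends $u0^r1$, or
$\infty$ if there is none. The words $e_i$ and $t_if(q_i)$ belong to a prefix-free set, and $e_i$ is
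lexicographically at least as large. Hence
\[
 r(e_i)\le r(t_if(q_i))\le r(t_i).
\]
Suppose that $r=r(e_i)$ is finite, and follow the calls $\Build(u),\Build(u0),\dots$ of step $i$.
One of three things happens.
\begin{itemize}
\item[(a)] $\Build(u0^r)$ calls $\Enter(u0^r1)$. Then $r(t_{i+1})=r$.
\item[(b)] $\Flat(u0^j)$ is called for some $j<r$. Then $r(t_{i+1})=j$.
\item[(c)] $\Flat(u0^r)$ is called. Then $r(t_{i+1})=r$. As $A(u0^r1)\neq\emptyset$, the caller is
$\Build(u0^{r-1})$, and so $u0^{r-1}1$ is green.
\end{itemize}
In all cases $r(t_{i+1})\le r(e_i)$. The run visits $F$ infinitely often, so $r(t_i)$ and $r(e_i)$
are eventually equal to a finite constant $r$, and (b) stops occurring. If (c) also stopped
occurring, then $u0^r1$ would capture the run, contrary to the choice of $u$. So $r\ge1$ and
$u0^{r-1}1$ is green infinitely often. This head is live in both (a) and (c), and hence in almost
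all steps.
\end{proof}

\subsection{Marked Trees}

To define acceptance on states, we must be able to read the outcome of a step from the trees. A head
that turns green because it was ripe needs no record, since ripeness is visible in the old tree.

A \emph{marked tree} is a successor $\tau'$ together with a red mark on each red head, and a green
mark on each green head that was not ripe in $\tau$. We also regard $\tau_0$, without marks, as a
marked tree. The successor of a marked tree ignores the old marks. For a marked tree $s$, let
$\Live(s)$ be its set of heads without a red mark. Let $\Good(s)$ consist of the heads in $\Live(s)$
that have a green mark or are ripe in $s$.

\begin{lemma}\label{lem:marked}
Let $s_0,s_1,\dots$ be the marked trees along $w$. Then $\A$ accepts $w$ iff some head is in
$\Live(s_i)$ for almost all $i$ and in $\Good(s_i)$ for infinitely many $i$.
\end{lemma}
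\begin{proof}
The set $\Live(s_{i+1})$ consists of the heads that are live in step $i$. Let $u$ be live in almost
all steps, and let $i$ be large. If $u$ is green in step $i$, it is in $\Good(s_i)$ or
$\Good(s_{i+1})$. If $u\in\Good(s_i)$, it is green in step $i-1$ or, by Lemma~\ref{lem:succ}(3), in
step $i$. Now apply Theorem~\ref{thm:correct}.
\end{proof}

The next lemma is the source of the improvement over $2.66$.

\begin{lemma}\label{lem:count}
There are $O((2.1474n)^n)$ marked trees.
\end{lemma}
\begin{proof}
At most $2^{n+1}$ marked trees have fewer than two leaves. Each of the others is produced by
$\Build(1)$. The marked shape produced by $\Build(v)$ has one of five forms:
\begin{enumerate}
\item an unmarked leaf;
\item an inner node whose two subtrees again have one of the five forms;
\item an unmarked leaf $v0$ and a red leaf $v1$;
\item an unmarked leaf $v0$ and a leaf $v1$ marked green;
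\item an unmarked leaf $v00$, a red leaf $v01$, and a leaf $v1$ marked green.
\end{enumerate}
We call an occurrence of form 3, 4, or 5 an \emph{event at $v$}. We claim that a marked tree with
$k$ leaves and $d$ events satisfies
\begin{equation}\label{eq:budget}
 k+d\le n.
\end{equation}
Each leaf holds a union of fibers of $\eta$, so $k\le|\eta(S')|$. For each event at $v$ we find a
word of $E\setminus\eta(S')$ that extends $v1$.

In form 3 we have $A(v1)=\emptyset\neq M(v)$, so a word of $E$ properly extends $v0$. By (E1), $v0$
is a node of $\tau$, and hence so is $v1$. Some word of $E$ thus extends $v1$, and it is not in
$\eta(S')$. In forms 4 and 5 we have $Z(v1)=\emptyset\neq A(v1)$, so $v1$ is a head of $\tau$ by
(E1). It is not ripe, so by (E3) the set $E$ has a word in $v10^*$, and this word is not in
$\eta(S')$.

Distinct events occur at nodes that are incomparable in the prefix order, so these words are
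distinct. Since $|E|\le n$, inequality \eqref{eq:budget} follows.

Put $x=0.201$ and $y=0.55$, so that $4x(1+2xy+x^2y)<1$. Give a marked shape the weight $x^{k-1}y^d$,
which is $x$ per inner node and $y$ per event. Let $W_h$ be the total weight of the shapes of height
at most $h$. Then $W_0=1$ and
\[
 W_{h+1}\le1+xW_h^2+2xy+x^2y,
\]
so $W_h\le1/(2x)$ for all $h$, by induction. Apply \eqref{eq:fill} with $z=\ln(1+x/y)$. By
\eqref{eq:budget} and $y<1$, we have $(e^z-1)^k=x^ky^{-k}\le y^{-n}x^ky^d$. Summing over all marked
shapes gives at most $\frac12e^z\,n!\,(yz)^{-n}$ marked trees. Finally, $1/(eyz)=2.14734\ldots$
\end{proof}

\section{Labeling by Hashing}\label{sec:labels}

One pair for each possible head would give exponentially many pairs. In this section we instead
label the heads of the current tree from a set $[K]=\{1,\dots,K\}$. A head that stays forever must
eventually keep its label, and each tree should admit few labelings.

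\subsection{Settled Labelings}

Fix for each binary word $u$ of length at most $n$ a \emph{preference list}, which is an ordering of
$[K]$. A \emph{labeling} of a set $X$ of such words is an injection $\nu\colon X\to[K]$. The
\emph{displacement} of $u\in X$ is the number of labels before $\nu(u)$ on the list of $u$, and
$\disp(\nu)$ is the sum of all displacements. We call $\nu$ \emph{settled} if, for every $u\in X$,
all labels before $\nu(u)$ on the list of $u$ are in $\nu(X)$.

Given a settled labeling $\nu$ of $X$ and a set $X'$ with $|X'|\le K$, we define a labeling
$\nu[X']$ of $X'$ in three stages.
\begin{enumerate}
\item Restrict $\nu$ to $X\cap X'$.
\item Give each word of $X'\setminus X$, in lexicographic order, the first unused label on its list.
\item While some word prefers an unused label to its own, move the least such word to the first
unused label on its list.
\end{enumerate}
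The last stage ends because it lowers the total displacement. The result has the following
properties.
\begin{itemize}
\item[(L1)] $\nu[X']$ is settled.
\item[(L2)] A word of $X\cap X'$ either keeps its label or has its displacement lowered.
\item[(L3)] If $X\subseteq X'$, then $\nu[X']$ extends $\nu$, since stage 2 keeps the labeling
settled.
\end{itemize}

\subsection{Counting Settled Labelings}

Lemma~\ref{lem:hash} shows that random lists admit few settled labelings.

\begin{lemma}\label{lem:hash}
Choose the lists independently and uniformly. If $m,\lambda\ge1$, $|X|\le m$, and $\lambda m<K$, then
\[
 \mathbb E\sum_{\nu}\lambda^{\disp(\nu)}\le(1-\lambda m/K)^{-m},
\]
where the sum is over the settled labelings of $X$.
\end{lemma}
\begin{proof}
A labeling is determined by its displacements $(j_u)_{u\in X}$. Fix these numbers. For each $u$,
condition on the entry in position $j_u+1$ of its list, and suppose that these $|X|$ entries are
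distinct. The first $j_u$ entries of the list of $u$ form a uniform subset of the other $K-1$
labels, independently for different $u$. They all lie among the other $|X|-1$ used labels with
probability at most
\[
 \Bigl(\frac{|X|-1}{K-1}\Bigr)^{j_u}\le\Bigl(\frac mK\Bigr)^{j_u}.
\]
The expectation is therefore at most $\prod_{u\in X}\sum_{j\ge0}(\lambda m/K)^j$.
\end{proof}

There are only exponentially many shapes, so we can also control all of them at once.

\begin{lemma}\label{lem:uniform}
For every $\varepsilon>0$ there is an integer $b$ such that, for every $n$ and for $K=bn$, some
lists have the following property. If $X$ is the union of the head sets of two trees, then every
settled labeling of $X$ has $\disp(\nu)\le\varepsilon n$.
\end{lemma}
\begin{proof}
There are at most $4^n$ shapes, and so at most $16^n$ sets $X$, each of size at most $2n$. Take
$b\ge4\cdot64^{1/\varepsilon}$, and apply Lemma~\ref{lem:hash} with $m=2n$ and $\lambda=b/4$. For
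some lists, the sum of $\lambda^{\disp(\nu)}$ over all $X$ and $\nu$ is at most $16^n4^n=64^n$.
Every term is then at most $64^n\le\lambda^{\varepsilon n}$.
\end{proof}

\section{Two Determinization Constructions}\label{sec:constr}

We now combine trees with labelings, using one Rabin pair per label. Both constructions are correct
for every choice of lists. The lists affect only the number of states, and good lists can be found
by exhaustive search.

\subsection{Acceptance on Transitions}

\begin{definition}
For $K>n$, the macrostates of the tDRW $D^T_K(\A)$ are the pairs $\langle\tau,\nu\rangle$, where
$\nu$ is a settled labeling of the heads of the tree $\tau$.
\begin{itemize}
\item The initial macrostate is $\tau_0$ with its settled labeling.
\item The $\sigma$-successor of $\langle\tau,\nu\rangle$ is $\langle\tau',\nu'\rangle$, where $\tau'$
is the $\sigma$-successor of $\tau$, its set of heads is $X'$, and $\nu'=\nu[X']$.
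\item This transition \emph{keeps} $c\in[K]$ \emph{at} $u$ if $u$ is a head of $\tau$, is live in
the step, and has $\nu(u)=\nu'(u)=c$. The set $B_c$ contains the transitions that do not keep $c$,
and $G_c$ contains those that keep $c$ at a green head.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:trans}
For every $n$-state NBW $\A$ and every $K>n$, there is an equivalent tDRW with $K$ pairs and at most
$H(n)(1-n/K)^{-n}$ states. In particular, $2000n$ pairs and $o((1.65n)^n)$ states suffice, as do
$n^3$ pairs and $(1+o(1))H(n)$ states.
\end{theorem}
\begin{proof}
Suppose that pair $c$ of $D^T_K(\A)$ accepts. Almost all transitions keep $c$. Labelings are
injective, so consecutive transitions keep it at the same head. This head is almost always live and
infinitely often green, and $\A$ accepts by Theorem~\ref{thm:correct}. Conversely, a head that is
almost always live eventually has a constant label $c$, by (L2). If it is green infinitely often,
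pair $c$ accepts.

By Lemma~\ref{lem:hash} with $\lambda=1$ and $m=n$, the expected number of macrostates is at most
the stated bound, so some lists meet it. For $K=2000n$, note that $1.6487\cdot2000/1999<1.65$.
\end{proof}

\subsection{Acceptance on States}

A macrostate must now also reveal when a label has passed from one head to another. We therefore
record the heads that have just moved, and we label new heads before releasing the labels of
vanished ones.

\begin{definition}
For $K\ge2n$, the macrostates of the DRW $D^S_K(\A)$ are the reachable triples
$\langle s,\nu,R\rangle$, where $s$ is a marked tree with head set $X$, the map $\nu$ is a settled
labeling of $X$, and $R\subseteq X$.
\begin{itemize}
\item The initial macrostate is $\tau_0$ with its settled labeling and $R=\emptyset$.
\item The $\sigma$-successor of $\langle s,\nu,R\rangle$ is $\langle s',\nu',R'\rangle$, where $s'$
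is the $\sigma$-successor of $s$, its set of heads is $X'$, and
\[
 \mu=\nu[X\cup X'],\qquad \nu'=\mu[X'],\qquad R'=\{u\in X'\mid\nu'(u)\neq\mu(u)\}.
\]
\item A macrostate \emph{keeps} $c\in[K]$ \emph{at} $u$ if $u\in\Live(s)\setminus R$ and $\nu(u)=c$.
The set $B_c$ contains the macrostates that do not keep $c$, and $G_c$ contains those that keep $c$
at a head of $\Good(s)$.
\end{itemize}
\end{definition}

Theorem~\ref{thm:main} is our main result. Its second bound shows what can be achieved with no more
pairs than in \cite{FKVW13}.

\begin{theorem}\label{thm:main}
Every $n$-state NBW has an equivalent DRW with $O((2.15n)^n)$ states and $O(n)$ pairs. It also has an
equivalent DRW with $O((8.6n)^n)$ states and $2n$ pairs.
\end{theorem}
\begin{proof}
Suppose that two consecutive macrostates of $D^S_K(\A)$ keep $c$, at $u$ and at $u'$. Then
$\mu(u)=c$ by (L3), and $\mu(u')=c$ because $u'\notin R'$. Hence $u=u'$. So if pair $c$ accepts, one
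head is almost always in $\Live$ and infinitely often in $\Good$, and $\A$ accepts by
Lemma~\ref{lem:marked}. Conversely, take a head as in that lemma. By (L2) and (L3), it eventually
has a constant label $c$ and stays outside $R$. So pair $c$ accepts.

For the first bound, choose $\varepsilon>0$ such that
$(e(1+\varepsilon)/\varepsilon)^{2\varepsilon}\le1.001$, and take $K$ and the lists from
Lemma~\ref{lem:uniform}. Put $j=\lfloor\varepsilon n\rfloor$. The labelings $\nu$ and $\mu$ always
have total displacement at most $j$. A marked tree therefore admits at most $\binom{n+j}{j}$ choices
of $\nu$. By (L2), every head of $R'$ has positive displacement in $\mu$. So $|R'|\le j$, which
leaves at most $\sum_{i\le j}\binom ni\le\binom{n+j}{j}$ choices. Since
\[
 \binom{n+j}{j}^2\le\bigl(e(1+\varepsilon)/\varepsilon\bigr)^{2\varepsilon n}\le1.001^n
\]
and $1.001\cdot2.1474<2.15$, Lemma~\ref{lem:count} gives the bound.

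For the second bound take $K=2n$. By Lemma~\ref{lem:hash}, a marked tree has at most $2^n$ settled
labelings in expectation. There are at most $2^n$ sets $R$, and $4\cdot2.1474<8.6$.
\end{proof}

The order $O(n)$ is optimal in both theorems. Consider the words over $\{1,\dots,2j\}$ in which the
largest letter that occurs infinitely often is even. This language has an NBW with $2j+1$ states,
and every deterministic Rabin automaton for it needs at least $j$ pairs \cite{Wag79}.

\section{Lower Bounds}\label{sec:lower}

In this section we bound the number of states from below, with no restriction on the Muller
condition. We use the full automaton $\A_n$ of \cite{Yan08}. Its states are a set $P$ of $n-1$
initial states and one accepting state $q_F$. Its letters are all binary relations on the states,
and each letter acts as the relation it names. Fix a tDMW $\D$ equivalent to $\A_n$, with transition
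function $\delta$. The plan is to find nested parts of $\D$ whose states determine more and more of
a tree.

\subsection{Moves and Arenas}

Fix a nonempty set $S\subseteq P$. There are two kinds of \emph{moves}.
\begin{itemize}
\item For $g\colon S\to S$, the \emph{copy move} $g$ is the letter $\{(g(p),p)\mid p\in S\}$. We say
that it copies $g(p)$ to $p$.
\item For $p\in S$, \emph{marking $p$} is the two-letter word that takes $p$ to $q_F$ and back, and
fixes the rest of $S$.
\end{itemize}
After a sequence of moves, each state of $S$ is the end of exactly one path from $S$. We call a path
\emph{marked} if it visits $q_F$.

Let $D_S$ be the set of states that $\D$ reaches on the identity relation on $S$ followed by moves.
From each of them, $\D$ accepts exactly the words that $\A_n$ accepts from $S$. A \emph{loop} at
$\q\in D_S$ is a nonempty sequence $\alpha$ of moves with $\delta(\q,\alpha)=\q$. It is
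\emph{accepting} if $\A_n$ accepts $\alpha^\omega$ from $S$, and \emph{rejecting} otherwise. A loop
with a marked path from some state to itself is accepting. All we use about the acceptance condition
is the following.
\begin{itemize}
\item[(M)] Two loops at $\q$ that use the same transitions of $\D$ are both accepting or both
rejecting. If $\D$ is a DMW, it suffices that they visit the same states.
\end{itemize}

Let $I$ be a nonempty finite set of \emph{regions}. An \emph{$I$-coloring} gives each state of $S$ a
color $i$ or $\bar i$, with $i\in I$, so that every unbarred color $i$ occurs. States colored $i$ or
$\bar i$ form region $i$. A copy move $g$ turns a coloring $\kappa$ into $\kappa\circ g$. Marking $p$
bars the color of $p$, if it is not barred already.

For $i\in I$, an \emph{$(I,i)$-coloring} has one more color $\star$, which must also occur and is
unchanged by marking. Replacing $\star$ by $\bar i$ \emph{projects} it to an $I$-coloring. Let
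$I^+=I\cup\{j\}$ for a new region $j$. Replacing $j$ and $\bar j$ by $\star$ projects an
$I^+$-coloring to an $(I,i)$-coloring, and so in turn to an $I$-coloring. A move is \emph{legal} for
a coloring if the result is a coloring of the same type. Projections commute with moves and preserve
legality.

For each type of coloring, consider the graph whose vertices are the pairs $(\q,\kappa)$ with
$\q\in D_S$, and whose edges are the legal moves. An \emph{arena} is a bottom strongly connected
component of this graph. It is \emph{faithful} if no state of $\D$ occurs in it with two colorings.
We use two observations.
\begin{itemize}
\item[(A1)] Every coloring of the given type occurs in every arena. Indeed, one can first copy the
unbarred colors and $\star$ into place, and then mark.
\item[(A2)] Along a walk in an $I$-arena, a path that has been marked has a barred color from then
on. Hence a closed walk through a coloring without barred colors is a rejecting loop.
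\end{itemize}

Lemma~\ref{lem:bars} says that a state of $\D$ that determines the regions also determines the bars.

\begin{lemma}\label{lem:bars}
If $(\q,\kappa)$ and $(\q,\kappa')$ lie in the same $I$-arena and have the same regions, then
$\kappa=\kappa'$.
\end{lemma}
\begin{proof}
Suppose that $\kappa(x)=i$ and $\kappa'(x)=\bar i$. Consider a copy move that copies one unbarred
state of each region to the whole region, using $x$ for region $i$. Let $\alpha$ be a closed walk at
$(\q,\kappa)$ that starts with this move. Let $\beta$ be a walk from $(\q,\kappa)$ to
$(\q,\kappa')$, and let $\gamma$ be a walk back. The loop $\alpha\beta\gamma$ is rejecting by (A2).

The loop $\alpha\beta\gamma\beta$ uses the same transitions of $\D$, and ends with $x$ colored
$\bar i$. After its first move, the path ending in $x$ had color $i$. So this path starts at $x$ and
is marked. The loop is accepting, contrary to (M).
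\end{proof}

Lemma~\ref{lem:split} lets us split off a new region without losing faithfulness.

\begin{lemma}\label{lem:split}
Let $\C$ be a faithful $I$-arena with $|I|<|S|$, and let $i\in I$. There are a faithful
$(I,i)$-arena $\X_i$ that projects into $\C$, and a faithful $I^+$-arena $\C_i$ that projects into
$\X_i$.
\end{lemma}
\begin{proof}
By (A1), some pair of a state and an $(I,i)$-coloring projects into $\C$. So does every vertex
reachable from it. Let $\X_i$ be an arena among these vertices. Obtain $\C_i$ from $\X_i$ in the
same way.

Suppose that $\X_i$ contains $(\q,\kappa)$ and $(\q,\kappa')$ with $\kappa\neq\kappa'$. Their
projections agree, since $\C$ is faithful. So we may assume that $\kappa(x)=\star$ and
$\kappa'(x)=\bar i$ for some $x$. Let $g$ fix $x$, and copy to every other state an unbarred state of
its region in the projected coloring. Let $\alpha$ be a closed walk at $(\q,\kappa)$ that starts
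with $g$ and then marks $x$. Let $\beta$ lead from $(\q,\kappa)$ to $(\q,\kappa')$, and let $\gamma$
lead back. After the first two moves of $\alpha$, the states colored $\star$ are exactly the ends of
the paths that started at $x$, and these paths are marked. As $\kappa(x)=\star$, the loop
$\alpha\beta\gamma$ is accepting.

The loop $\alpha\beta\gamma\beta$ projects to a closed walk in $\C$. By (A2), an accepting run on its
$\omega$-power would eventually have only barred colors in $\C$. The move $g$ discards all barred
states other than $x$, so the run would eventually begin every round at $x$. But this loop has no
path from $x$ to $x$, since $\kappa'(x)\neq\star$. So it is rejecting, contrary to (M).

Thus $\X_i$ is faithful. The projection of an $I^+$-coloring to an $(I,i)$-coloring determines its
regions, so $\C_i$ is faithful by Lemma~\ref{lem:bars}.
\end{proof}

\subsection{Acceptance on Transitions}

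For a faithful $I$-arena $\C$, let $N(\C,\kappa)$ be the number of states $\q$ with
$(\q,\kappa)\in\C$. It is at least $1$, by (A1). If $\kappa$ uses the color $\bar i$, then
$|I|<|S|$, and Lemma~\ref{lem:split} gives
\begin{equation}\label{eq:split}
 N(\C,\kappa)\ge\sum_{\kappa'}N(\C_i,\kappa'),
\end{equation}
where $\kappa'$ ranges over the $I^+$-colorings that project to $\kappa$.

Trees obey the same recursion. An \emph{$I$-forest} is a family $(\tau_i)_{i\in I}$ of nonempty
trees whose domains partition $S$. It induces the coloring that gives color $i$ to the states in the
own leaf of the root of $\tau_i$, and color $\bar i$ to the other states of $\tau_i$. Let
$\Fo(\kappa)$ be the set of forests that induce $\kappa$. If $\kappa$ uses $\bar i$, we may
\emph{cut} $\tau_i$ at its root, taking the $0$-subtree as the new $\tau_i$ and the $1$-subtree as
$\tau_j$. This is a bijection from $\Fo(\kappa)$ to the disjoint union of the sets $\Fo(\kappa')$,
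with $\kappa'$ as in \eqref{eq:split}.

\begin{theorem}\label{thm:muller}
Every tDMW equivalent to $\A_n$ has at least $H(n-1)$ states.
\end{theorem}
\begin{proof}
We show that $N(\C,\kappa)\ge|\Fo(\kappa)|$ for all faithful arenas, by induction on the number of
barred states. If there are none, then $|\Fo(\kappa)|=1$. Otherwise apply \eqref{eq:split} and the
cutting bijection. Each $\kappa'$ has fewer barred states than $\kappa$, since it uses the color
$j$.

An arena with one region is faithful by Lemma~\ref{lem:bars}. Summing over its colorings shows that
$|D_S|$ is at least the number of trees with domain $S$. The word
$(\{(p,q_F)\}\{(q_F,p)\})^\omega$ is accepted from $S$ iff $p\in S$. So the sets $D_S$ are pairwise
disjoint, and none of them contains the state reached on the empty relation. Summing over $S$ gives
$H(n-1)$.
\end{proof}

A new state can be omitted from a tree, added to a leaf, or attached as a new leaf, so
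$H(n)\le5nH(n-1)$. Thus Theorem~\ref{thm:trans} with $K=n^3$ is optimal up to a factor $O(n)$, among
all Muller automata. If the input automaton may have accepting transitions, then $q_F$ is not
needed, and the same proof gives the lower bound $H(n)$.

\subsection{Acceptance on States}

From now on $\D$ is a DMW. A single letter can cause many events at once, and the next state must
then record them. The automaton can avoid this only if it treats the regions differently from one
another, which also costs states. Lemma~\ref{lem:events} balances the two costs.

\begin{lemma}\label{lem:events}
There is an absolute constant $c>0$ with the following property. Let $\C$ be a faithful $I$-arena,
and let $\kappa$ have $\ell$ barred states, all in different regions. If $|S|-|I|-\ell\ge\ell/3$,
then $N(\C,\kappa)\ge c\cdot1.8^\ell$.
\end{lemma}
\begin{proof}
Put $a=\lceil5\ell/9\rceil$ and $d=\lfloor\ell/3\rfloor$. By Stirling's formula, $\binom ad2^d$ is
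within a polynomial factor of $(5^5\cdot2/3^3)^{\ell/9}$, and $(5^5\cdot2/3^3)^{1/9}>1.83$. So we
can fix $c\in(0,1]$ with $\binom ad2^d\ge c\cdot1.8^\ell$ for all $\ell$. We use induction on
$\ell$. The case $\ell=0$ is (A1).

Let $x_i$ be the barred state of region $i$, when there is one. Recoloring $x_i$ with $\star$ or with
$j$ gives colorings $\kappa_i^\star$ and $\kappa_i$. These are the only colorings of their types that
project to $\kappa$. Passing to $\C_i$ and $\kappa_i$ lowers $\ell$ by one and preserves
$|S|-|I|-\ell$. Hence $N(\C_i,\kappa_i)\ge c\cdot1.8^{\ell-1}$. If
$N(\C_i,\kappa_i)\le\frac59N(\C,\kappa)$ for some $i$, we are done. Otherwise, by averaging, there
are a state $\q$ and a set $J$ of $a$ regions such that $(\q,\kappa_i)\in\C_i$ for all $i\in J$.

Fix an unbarred state $o_i$ in each region $i\in I$. There are $|S|-|I|-\ell\ge d$ other unbarred
states, which we call \emph{spare}. Let $J_g,J_r\subseteq J$ be disjoint, with $|J_g\cup J_r|=d$.
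Choose distinct spare states $y_i$ for $i\in J_g\cup J_r$, and define the following moves, which fix
all states not mentioned.
\begin{itemize}
\item The sequence $\pi$ first copies $x_i$ to $y_i$ for $i\in J_g$, and $o_i$ to $y_i$ for
$i\in J_r$. It then marks all the $y_i$.
\item The single copy move $g$ copies each $y_i$ to $x_i$. It also copies $o_{i'}$ to $y_i$, where
$i'=\kappa(y_i)$.
\end{itemize}
The sequence $\pi g$ is legal from $\kappa$ and restores $\kappa$. So $\q'=\delta(\q,\pi g)$
satisfies $(\q',\kappa)\in\C$. For every $i\in J$, the sequence $\pi$ is also legal from $\kappa_i$
and from $\kappa_i^\star$. We claim that, for $i\in J$:
\begin{itemize}
\item[(a)] if $i\notin J_g\cup J_r$, then $\q'$ occurs in $\C_i$, and so also in $\X_i$;
\item[(b)] if $i\in J_g$, then $\q'$ occurs in $\X_i$ but not in $\C_i$;
\item[(c)] if $i\in J_r$, then $\q'$ does not occur in $\X_i$.
\end{itemize}
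It follows that $\q'$ determines $J_g$ and $J_r$. So $N(\C,\kappa)\ge\binom ad2^d$, as required.

Claim (a) holds because $\pi g$ is then legal from $\kappa_i$. In (b), $\pi g$ is legal from
$\kappa_i^\star$, so $\q'$ occurs in $\X_i$. Suppose that it occurs in $\C_i$. Its coloring there is
$\kappa_i$, since $\C$ is faithful. Let $\beta$ be a walk in $\C_i$ from $(\q',\kappa_i)$ to
$(\q,\kappa_i)$, and let $\gamma$ be a closed walk at $(\q,\kappa_i)$ that uses every edge of
$\C_i$. The loop $\gamma$ is rejecting, by (A1) and (A2). The loop $\gamma\pi g\beta$ visits the same
states of $\D$, because $\pi$ and $\beta$ follow edges of $\C_i$ and $g$ is a single letter. Both
$\gamma$ and $\beta$ have a path from $x_i$ to $x_i$, as $x_i$ is the only state of region $j$ under
$\kappa_i$. The sequence $\pi g$ has a marked path from $x_i$ through $y_i$ to $x_i$. So
$\gamma\pi g\beta$ is accepting, contrary to (M).

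For (c), suppose that $\q'$ occurs in $\X_i$, necessarily with coloring $\kappa_i^\star$. Let $\beta$
be a walk in $\X_i$ from $(\q',\kappa_i^\star)$ to $(\q,\kappa_i^\star)$. Let $\gamma$ be a closed
walk at $(\q,\kappa_i^\star)$ that starts by marking $x_i$ and uses every edge of $\X_i$. It has a
marked path from $x_i$ to $x_i$, so it is accepting. As before, $\gamma\pi g\beta$ visits the same
states of $\D$. It is also a closed walk at $(\q,\kappa)$ in $\C$, so an accepting run on its
$\omega$-power would eventually have only barred colors in $\C$. By (A1), $\gamma$ passes through a
coloring of $\X_i$ without barred colors. At that point the run would have color $\star$, and so it
would be at $x_i$ when $\gamma$ ends. But no path from $x_i$ survives $\pi g$. Hence
$\gamma\pi g\beta$ is rejecting, contrary to (M).
\end{proof}

It remains to sum this gain over all trees.

\begin{theorem}\label{thm:statelower}
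Every DMW equivalent to $\A_n$, and in particular every equivalent DRW, has $\Omega((1.86n)^n)$
states.
\end{theorem}
\begin{proof}
A \emph{cherry} is an inner node whose children are both leaves. Consider a forest with $k$ leaves,
and let $\ell$ be the number of its cherries whose $1$-child holds a single state. Give the forest
the weight $1.8^\ell$ if $|S|-k\ge\ell/3$, and $0$ otherwise. We claim that, for every faithful
arena, $N(\C,\kappa)$ is at least $c$ times the total weight of $\Fo(\kappa)$.

We use induction on the number of barred states. If some region has at least two barred states, then
cutting its tree preserves $k$ and $\ell$, and \eqref{eq:split} applies. Otherwise $\Fo(\kappa)$
consists of one forest. For this forest $\ell$ is the number of barred states and $k=|I|+\ell$, so
Lemma~\ref{lem:events} applies. This proves the claim. Taking an arena with one region, we find that
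$|D_S|$ is at least $c$ times the total weight of the trees with domain $S$.

Let $t=\lfloor(n-1)/12\rfloor$ and $|S|=m=12t$. Consider the shapes with $k=11t$ leaves and $L=3t$
cherries. Their number is
\[
 2^{k-2L}\binom{k-2}{2L-2}\Cat(L-1).
\]
To see this, delete the leaves. What remains is a full binary tree with $L$ leaves, into which
$k-2L$ nodes with one child have been inserted, each in one of two orientations.

Fill $t$ leaves of such a shape with two states each, and the other $10t$ with one state each. This
can be done in $\binom kt\,m!\,2^{-t}$ ways. Each resulting tree has $\ell\le L=3(m-k)$, and so has
weight $1.8^\ell$. For a fixed shape the average of $\ell$ is $10L/11$. By convexity, the average
weight is at least $1.8^{30t/11}$. By Stirling's formula, the total weight is thus at least
$m!\,\theta^t/m^{O(1)}$, where
\[
 \theta=2^{10}\cdot\frac{11^{11}}{6^6\,5^5}\cdot\frac{11^{11}}{10^{10}}\cdot1.8^{30/11}.
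\]
We have $\theta^{1/12}/e=1.8627\ldots$, and $m\ge n-12$. The theorem follows.
\end{proof}

\section{Discussion}

The exponential number of pairs in constructions based on history trees turns out to be avoidable. A
linear number costs a factor $(1+\varepsilon)^n$ in states, and with acceptance on transitions a
cubic number costs a factor $1+o(1)$. In that model no Muller condition improves on history trees.
For acceptance on states, the known range for the base of the exponent shrinks from $[1.64,2.66]$ to
$[1.86,2.15]$, and the upper end is reached with $O(n)$ pairs.

The main open question is the exact base in this last case. We have no reason to believe that either
of our constants is the true one. The proof of Theorem~\ref{thm:statelower} relies on letters that
cause many events at once, and it does not address fixed alphabets.

Two questions concern the number of pairs. The constant in the $O(n)$ bound of
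Theorem~\ref{thm:main} comes from Lemma~\ref{lem:uniform} and is very large, and it would be useful
to reach the base $2.15$ with a small one. We also do not know whether the factor $(1-n/K)^{-n}$ in
Theorem~\ref{thm:trans} can be improved, for example to $2^{o(n)}$ with $K=O(n)$.

\end{document}
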